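\documentclass[11pt]{amsart}

\usepackage{microtype}
\swapnumbers
\usepackage{amssymb,amsfonts}

\title[Koszulity of power operations by averaging]{An averaging proof that
  rings of power operations are Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ra}{\rightarrow}
\newcommand{\len}[1]{\lvert#1\rvert}
\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
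\newcommand{\dfn}{\textbf}
\newcommand{\rB}{\overline{\mathcal{B}}}
\newcommand{\cE}[1]{E^{\wedge}_{#1}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's theorem that the rings of power operations
of a Morava $E$-theory are Koszul, by averaging a single chain homotopy over
the points of order $p$ in a finite subgroup of the formal group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Power operations for Morava $E$-theory}

Let $E$ be the Morava $E$-theory of a formal group of height $n\geq1$ over a
perfect field of characteristic $p$.  Write $R=\pi_0E$.  This is a complete
noetherian local domain of characteristic $0$, and it carries the universal
deformation $G$ of the given formal group.

A class in the completed homology $\cE{0}B\Sigma_m$ determines an operation
on $\pi_0$ of $K(n)$-local commutative $E$-algebras.  Two graded rings arise
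by composing such operations: the ring $\Gamma$ of those which are additive,
and the ring $\Delta$ of operations induced on the indecomposables of an
augmented algebra.  Their homogeneous pieces are
\begin{align*}
\Gamma[k] &= \Ker\Bigl[\cE{0}B\Sigma_{p^k}\ra
   \bigoplus_{0<j<p^k}\cE{0}B(\Sigma_j\times\Sigma_{p^k-j})\Bigr],\\
\Delta[k] &= \Cok\Bigl[\bigoplus_{0<j<p^k}
   \cE{0}B(\Sigma_j\times\Sigma_{p^k-j})\ra \cE{0}B\Sigma_{p^k}\Bigr],
\end{align*}
formed using transfers and inclusions respectively.  In degree $0$ both rings
are $R$, which need not be central.  Sending an additive operation to the
operation it induces on indecomposables is a homomorphism
$\iota\colon\Gamma\ra\Delta$ of graded rings under $R$.  In degree $k$ it is
the composite $\Gamma[k]\subseteq\cE{0}B\Sigma_{p^k}\ra\Delta[k]$.

\subsection{Koszul rings and the main theorem}

Let $S=\bigoplus_{k\geq0}S[k]$ be a graded ring with $S[0]=R$.  The
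normalized complex of the bar construction $\mathcal{B}(R,S,R)$ is a direct
sum of complexes $\rB(S)[k]$, where
\[
\rB_q(S)[k]=\bigoplus_{\substack{k_1+\cdots+k_q=k\\ k_i>0}}
  S[k_1]\otimes_R\cdots\otimes_RS[k_q],
\qquad d=\sum_{0<i<q}(-1)^id_i,
\]
and $d_i$ multiplies the factors in positions $i$ and $i+1$.  As in
\cite{Pri70} and \cite[\S4]{Rez12a}, we call $S$ \dfn{Koszul} if
$H_q\rB(S)[k]=0$ whenever $q<k$.

\begin{main-theorem}[Rezk \cite{Rez12a}]
For every Morava $E$-theory, both $\Gamma$ and $\Delta$ are Koszul.
\end{main-theorem}

Our purpose is to give a simpler proof, which is completed in
\eqref{subsec:main-proof}.  No result of \cite{Rez12a} is used.  The only
inputs are the earlier theorems of Strickland and of Ando, Hopkins, and
Strickland which describe power operations by means of the finite subgroups
of $G$.  These are stated in \S\ref{sec:subgroups}.

\subsection{Sketch of the proof}

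The dual of $\rB(\Gamma)[k]$ is a complex of functions on flags
$0=H_0<\cdots<H_q$ of finite groups of points of $G$, with $\len{H_q}=p^k$.
It consists of the \emph{regular} functions, those which are polynomial over
$R$ in the coefficients of the equations of the $H_i$.

Given a point $a\in H_q$ of order $p$, the inclusions
$H_i\leq H_i+\langle a\rangle$ define a chain homotopy, which contracts the
flags whose last step has index greater than $p$.  No particular $a$ is
distinguished, so we add these homotopies over all $a$.  The number of terms
is $-1$ modulo $p$, and so we may divide by it.

The point to check is that the sum preserves regular functions.  It does,
because the points of $H$ killed by $p$ are the fixed points of
multiplication by $1+p$, so that a sum over them is a \emph{trace} on the
ring of functions of $H$ \eqref{lemma:trace}.  We obtain an injection
\[
H_q\rB(\Gamma)[k]\ra H_{q-1}\rB(\Gamma)[k-1]\otimes_R\Gamma[1],
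\]
and the theorem for $\Gamma$ follows by induction on $k$.  Multiplication by
an Euler class identifies the complex for $\Delta$ with that for $\Gamma$.

\subsection{Historical remarks}

The theorem was conjectured by Ando, Hopkins, and Strickland, who expected it
to be explained by a building made from the finite subgroups of $G$; see
\cite[\S14]{Str97} and the introduction to \cite{Rez12a}.  Rezk's proof is
topological.  He linearizes the bar construction of the monad of all power
operations, and so identifies $H_*\rB(\Delta)$ with Bredon homology of
partition complexes.  The required vanishing was proved in his first version
by an elaboration of the Solomon--Tits argument, and in the later version by
a theorem of Arone, Dwyer, and Lesh \cite{ADL16}.  An isomorphism of rings
$\Gamma\approx\Delta$ then gives the result for $\Gamma$.  We need none of
these steps.  We do use the geometric description of the product in $\Gamma$
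\eqref{thm:gamma}, which his proof does not.

The work closest to ours is \cite{Rez12b}, where Rezk treats height $2$ using
the complex of functions on flags of subgroups of an elliptic curve.  Our
complex is the analogue of his for formal groups.  He argues with posets of
subgroups when $p$ is invertible, and with explicit equations and a PBW basis
at supersingular points.  What is new here, to my knowledge, is that after
averaging the poset argument is already defined over $R$, so that no
calculation in characteristic $p$ is needed at any height.  Senger and
Sukarto \cite{SS} prove a Koszul property for operations modulo Lubin--Tate
parameters; we do not consider those rings.

\subsection{Acknowledgments}

The idea of discarding the hyperplanes, contracting what remains by adding a
line, and inducting on the rank comes from Quillen's proof of the
Solomon--Tits theorem \cite[\S2]{Qui73}.  The same contraction is applied to
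finite abelian groups in \cite[\S2]{Rez12b}.  Averaging over a set of order
prime to $p$ is the familiar transfer argument, which also underlies
\cite{ADL16}.  The trace formula we use is the Lefschetz formula for a finite
set.

\section{Rings of power operations and finite subgroups}
\label{sec:subgroups}

In this section we state the known results on which the proof rests.

\subsection{Duals of bimodules}
\label{subsec:duals}

Let $M$ be an $R$-bimodule which is finite free on the left, and let $M^\vee$
be the set of left linear maps $M\ra R$.  It is a bimodule by
$(r\alpha r')(m)=r\,\alpha(mr')$, and $M^{\vee\vee}\approx M$.  For two such
bimodules there is a natural isomorphism
\[
M_1^\vee\otimes_RM_2^\vee\approx(M_1\otimes_RM_2)^\vee,\qquad
(\alpha\otimes\beta)(m_1\otimes m_2)=\alpha\bigl(m_1\,\beta(m_2)\bigr).
\]

\subsection{Finite subgroups}
\label{subsec:finite-subgroups}

Fix a coordinate on $G$, with group law $+_G$ and $r$-series $[r](X)$.  Let
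$R\ra B$ be a local map of complete noetherian local rings.  A
\dfn{subgroup of order $p^k$} of $G_B$ is a closed subgroup scheme $H$ with
ring of functions $B\powser{X}/(f_H)$, where $f_H$ is a monic polynomial
which reduces to $X^{p^k}$ over the residue field.  The following facts are
in \cite{Str97}, especially \S5 and \S10.
\begin{enumerate}
\item Subgroups of order $p^k$ are classified by a complete local
  $R$-algebra $A_k$ with the same residue field as $R$.  It is a free
  $R$-module, whose rank $r_k$ is the number of subgroups of order $p^k$ in
  $(\Q_p/\Z_p)^n$.
\item The quotient $G_B/H$ is canonically a deformation again, and its finite
  subgroups correspond to those of $G_B$ which contain $H$.  The quotient by
  the universal subgroup is classified by a ring map $t\colon R\ra A_k$.
\end{enumerate}
We make $A_k$ a bimodule, using its algebra structure on the left and $t$ on
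the right.  For $\kk=(k_1,\dots,k_q)$, it follows that the local ring
\[
A_\kk=A_{k_1}\otimes_R\cdots\otimes_RA_{k_q}
\]
classifies chains of subgroups $0=H_0\leq\cdots\leq H_q$ in which
$H_i/H_{i-1}$ has order $p^{k_i}$.  It is free of rank
$r_{k_1}\cdots r_{k_q}$ as a left $R$-module.

To be a subgroup, and to be contained in another subgroup, are closed
conditions on the coefficients of the defining polynomials.  So the
coefficients of the universal $f_{H_1},\dots,f_{H_q}$ generate $A_\kk$ as a
complete $R$-algebra.  Since $A_\kk$ is finite over $R$, they generate it as
an ordinary $R$-algebra.

\begin{thm}[Ando, Hopkins, Strickland]\label{thm:gamma}
Each $\Gamma[k]$ is a finite free left $R$-module.  There are bimodule
isomorphisms $\Gamma[k]^\vee\approx A_k$, under which the product
$\Gamma[i]\otimes_R\Gamma[j]\ra\Gamma[i+j]$ is dual to the ring map
$A_{i+j}\ra A_i\otimes_RA_j$ representing $(H_1\leq H_2)\mapsto H_2$.
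\end{thm}

Here $\Gamma[k]^\vee$ is $E^0B\Sigma_{p^k}$ modulo transfers, and its
identification with $A_k$ is \cite[Thm.~1.1]{Str98}.  For the compatibility
with $t$ and with composition see \cite[\S3]{AHS04} and
\cite[Thm.~B and its proof]{Rez09}.

\begin{thm}[Strickland]\label{thm:delta}
Each $\Delta[k]$ is a finite free left $R$-module.  There is an isomorphism of
left modules $\Delta[k]^\vee\approx A_k$, under which
$\iota^\vee\colon\Delta[k]^\vee\ra\Gamma[k]^\vee\approx A_k$ is multiplication
by $c_k=f_H'(0)$, where $H$ is the universal subgroup.
\end{thm}

In the terms of \cite{Str98}, freeness holds because
$\bigoplus_m\cE{0}B\Sigma_m$ is a polynomial ring \cite[\S5]{Str98}.  The dual
$\Delta[k]^\vee$ is the module of primitives in $E^0B\Sigma_{p^k}$, which by
\cite[Thm.~1.1]{Str98} is free over $A_k$ on the Euler class of the reduced
permutation representation.  The universal subgroup is the divisor of the
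permutation representation, so this Euler class maps to a unit multiple of
$c_k$.\footnote{The paper \cite{Str98} is written for one formal group of each
height.  Its results pass to the others by faithfully flat extension of the
residue field, and are used in this generality in \cite{AHS04} and
\cite{Rez09}.}

\section{The bar complex and regular functions on flags}
\label{sec:flags}

In this section we rewrite the duals of the two bar complexes as one complex
of functions on finite sets.  Here and in \S\ref{sec:averaging} we fix
$k\geq1$.

\subsection{Flags}

Let $L$ be an algebraic closure of the fraction field of $R$, and let
$\Lambda\subset L$ be the set of roots of the Weierstrass polynomial of
$[p^k](X)$.  The domain $D=R[\Lambda]\subset L$ is finite over $R$, hence
complete local, and $\Lambda$ lies in its maximal ideal.  Finite group schemes
in characteristic $0$ are \'etale, so $\Lambda\approx(\Z/p^k)^n$ under $+_G$.
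Each subgroup $H\leq\Lambda$ defines a subgroup of $G_D$, with
\[
f_H(X)=\prod_{b\in H}(X-b).
\]

A \dfn{flag} of length $q$ is a chain $\sigma=(0=H_0<H_1<\cdots<H_q)$ of
subgroups of $\Lambda$, with strict inclusions and with $\len{H_q}=p^k$.  Its
\dfn{type} is the sequence $\kk$ given by $\len{H_i/H_{i-1}}=p^{k_i}$.  A flag
of type $\kk$ is classified by a local $R$-algebra map $A_\kk\ra D$, which we
write as $\phi\mapsto\phi(\sigma)$.

\begin{lemma}\label{lemma:values}
An element of $A_\kk$ is determined by its values on flags of type $\kk$.
\end{lemma}
\begin{proof}
Flags may be counted in $(\Q_p/\Z_p)^n$, a group isomorphic to its quotient by
any finite subgroup.  So there are $r_{k_1}\cdots r_{k_q}=\rank A_\kk$ flags
of type $\kk$.  They give distinct $L$-algebra maps $L\otimes_RA_\kk\ra L$.
The resulting map $L\otimes_RA_\kk\ra\prod_\sigma L$ is surjective by the
Chinese remainder theorem, and hence bijective by dimension.  Finally $A_\kk$
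embeds in $L\otimes_RA_\kk$, being free.
\end{proof}

\subsection{Regular functions}

Call a $D$-valued function on flags of type $\kk$ \dfn{regular} if it comes
from $A_\kk$.  By \eqref{subsec:finite-subgroups}, this means that it is given
by a polynomial over $R$ in the coefficients of $f_{H_1},\dots,f_{H_q}$.  Let
$K^q$ be the $R$-algebra of functions on flags of length $q$ which are regular
on each type.  Thus $K^q=\prod_\kk A_\kk$ by \eqref{lemma:values}.

By \eqref{subsec:duals} and \eqref{thm:gamma} we have an isomorphism of
complexes of left $R$-modules
\begin{equation}\label{eq:dual-bar}
\rB(\Gamma)[k]^\vee\approx K,\qquad
(\delta\phi)(H_0,\dots,H_q)=\sum_{0<i<q}(-1)^i
   \phi(H_0,\dots,\widehat{H_i},\dots,H_q).
\end{equation}
The coboundary never omits $H_q$.  It therefore commutes with multiplication
by any regular function which depends only on the largest group of a flag.

\begin{prop}\label{prop:gamma-delta}
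The complexes of left $R$-modules $\rB(\Delta)[k]$ and $\rB(\Gamma)[k]$ are
isomorphic.
\end{prop}
\begin{proof}
The regular function $c(\sigma)=f_{H_q}'(0)=\prod_{0\neq b\in H_q}(-b)$
vanishes nowhere.  So multiplication by $c$ is an isomorphism of complexes
$K\ra cK$.  We show that the chain map
$\iota^\vee\colon\rB(\Delta)[k]^\vee\ra K$ is also an isomorphism onto $cK$;
the proposition follows on dualizing.

By the same product formula, each $c_j\in A_j$ is a non-zero-divisor.  As
$\iota^\vee$ is a bimodule map, the isomorphism $\Delta[j]^\vee\approx A_j$ of
\eqref{thm:delta} must then be one of bimodules.  Hence on the factor of type
$\kk$ our chain map is identified with multiplication by
$c_{k_1}\otimes\cdots\otimes c_{k_q}$ on $A_\kk$.

An isogeny with kernel $H$ is given by a unit power series times $f_H$, so its
derivative at $0$ is a unit times $f_H'(0)$.  The chain rule for
$G\ra G/H_1\ra\cdots\ra G/H_q$ over $A_\kk$ now shows that
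$c_{k_1}\otimes\cdots\otimes c_{k_q}$ is a unit times $c$.
\end{proof}

\section{Averaging over points of order $p$}
\label{sec:averaging}

In this section we construct the chain homotopy.  We write $H[p]$ for the
subgroup of elements of $H\leq\Lambda$ killed by $p$.

\subsection{Sums as traces}

Let $F\in A_\kk\powser{Y}$, let $\sigma$ be a flag of type $\kk$, and let
$a\in\Lambda$.  We write $F(\sigma,a)\in D$ for the result of evaluating the
coefficients of $F$ at $\sigma$ and setting $Y=a$.

\begin{lemma}\label{lemma:trace}
For $F\in A_\kk\powser{Y}$ and $0\leq l\leq q$, the function
\[
\sigma\mapsto\sum_{a\in H_l[p]}F(\sigma,a)
\]
on flags of type $\kk$ is regular.
\end{lemma}
\begin{proof}
Let $M=A_\kk\powser{Y}/(f_{H_l}(Y))$ be the ring of functions on the $l$th
universal subgroup, a finite free $A_\kk$-module.  Multiplication by $1+p$ is
an endomorphism of this subgroup, so there is an $A_\kk$-linear map
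\[
u\colon M\ra M,\qquad (ug)(Y)=F(Y)\,g\bigl([1+p](Y)\bigr).
\]
We claim that its trace, an element of $A_\kk$, has the stated values.

Extend scalars along the map $A_\kk\ra D\subset L$ given by $\sigma$.  Then $M$
becomes the space of all functions $H_l\ra L$, and
$(ug)(a)=F(\sigma,a)\,g([1+p](a))$.  In the basis of characteristic functions
of points, the diagonal entry of $u$ at $a$ is $F(\sigma,a)$ if $[1+p](a)=a$,
and is $0$ otherwise.  The condition $[1+p](a)=a$ says that $a\in H_l[p]$.
\end{proof}

\begin{cor}\label{cor:unit}
Let $N(\sigma)$ be the number of elements of order $p$ in $H_q$.  Then
multiplication by $N$ is an automorphism of the complex $K$.
\end{cor}
\begin{proof}
Taking $F=1$ and $l=q$ shows that $N+1$, and so $N$, is regular.  Its values
are integers congruent to $-1$ modulo $p$, hence units in $D$.  Evaluation at
a flag is a local homomorphism, so $N$ is a unit in each $A_\kk$.  It commutes
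with $\delta$ because it depends only on $H_q$.
\end{proof}

\subsection{The averaged prism operator}

Consider the nerve of the poset of subgroups of $\Lambda$ of order at most
$p^k$, with its usual boundary $\partial=\sum_{i=0}^q(-1)^i\partial_i$.  Flags
are among its simplices.  We extend every function on flags by zero to the
other simplices, namely those which are degenerate, or do not begin at $0$, or
do not end at a group of order $p^k$.  These other simplices span a
subcomplex, which contains the two outer faces of any flag.  With this
convention, therefore, $\delta\phi=\phi\circ\partial$.

For $a\in\Lambda$ of order $p$, write $H^a=H+\langle a\rangle$.  On the poset
of subgroups of any group of order $p^k$ containing $a$, the inclusions
$H\leq H^a$ give the standard prism operator
\[
P_a(H_0,\dots,H_q)=\sum_{j=0}^q(-1)^j(H_0,\dots,H_j,H_j^a,\dots,H_q^a).
\]
Writing $\sigma^a=(H_0^a,\dots,H_q^a)$, it satisfies
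\begin{equation}\label{eq:prism}
\partial P_a\sigma+P_a\partial\sigma=\sigma^a-\sigma.
\end{equation}
For $\phi\in K^{q+1}$ and a flag $\sigma$ of length $q$, set
\[
(h\phi)(\sigma)=\sum_{0\neq a\in H_q[p]}\phi(P_a\sigma).
\]

\begin{prop}\label{prop:h-regular}
The function $h\phi$ is regular.  Thus $h$ is an $R$-linear map
$K^{q+1}\ra K^q$.
\end{prop}
\begin{proof}
Fix the type $\kk$ of $\sigma$, and sort the points $a$ by the least $l$ such
that $a\in H_l$.  The terms of $P_a\sigma$ with $j\geq l$ are degenerate.  So
it is enough to show, for fixed $0\leq j<l\leq q$, that
\begin{equation}\label{eq:term}
\sum_{a\in H_l[p]\smallsetminus H_{l-1}[p]}
\phi(H_0,\dots,H_j,H_j^a,\dots,H_{l-1}^a,H_l,\dots,H_q)
\end{equation}
is a regular function of $\sigma$.  In this sum $\len{H_i^a}=p\len{H_i}$ for
all $i<l$.  If $k_l=1$, then $H_{l-1}^a=H_l$ and every term is zero.
Otherwise the arguments of $\phi$ are flags of a single type, which depends
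only on $\kk$, $j$, and $l$.  Choose a polynomial $\Phi$ over $R$ which
computes $\phi$ on flags of that type from the coefficients of their defining
polynomials.

For $i<l$ and $a$ as in \eqref{eq:term}, the group $H_i^a$ is a disjoint union
of $p$ cosets of $H_i$, whence
\[
f_{H_i^a}(X)=\prod_{r=0}^{p-1}\ \prod_{b\in H_i}\bigl(X-(b+_G[r](a))\bigr).
\]
The inner product is the value at $(\sigma,a)$ of a polynomial in $X$ with
coefficients in $A_\kk\powser{Y}$, namely the characteristic polynomial of
multiplication by $Z+_G[r](Y)$ on the finite free $A_\kk\powser{Y}$-module
$A_\kk\powser{Y,Z}/(f_{H_i}(Z))$.  Thus every coefficient of $f_{H_i^a}$, and
of course of each $f_{H_i}$, is the value at $(\sigma,a)$ of a fixed element
of $A_\kk\powser{Y}$.

Substituting these elements into $\Phi$, we obtain $F\in A_\kk\powser{Y}$ such
that the term of \eqref{eq:term} indexed by $a$ is $F(\sigma,a)$.  Hence
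\eqref{eq:term} equals
\[
\sum_{a\in H_l[p]}F(\sigma,a)-\sum_{a\in H_{l-1}[p]}F(\sigma,a),
\]
since the values of $F$ at points of $H_{l-1}[p]$, whatever they may be,
cancel.  Both sums are regular by \eqref{lemma:trace}.
\end{proof}

\begin{prop}\label{prop:homotopy}
Let $\phi\in K^q$, and let $\sigma$ be a flag of length $q$ with
$\len{H_q/H_{q-1}}>p$.  Then
\[
(h\delta\phi+\delta h\phi)(\sigma)=-N(\sigma)\,\phi(\sigma).
\]
\end{prop}
\begin{proof}
Let $a\in H_q$ have order $p$, and apply $\phi$ to \eqref{eq:prism}.  Three of
the resulting terms vanish.
\begin{itemize}
\item $\phi(\sigma^a)=0$, since $\sigma^a$ begins at $\langle a\rangle\neq0$.
\item $\phi(P_a\partial_0\sigma)=0$, since each simplex of
  $P_a\partial_0\sigma$ begins at $H_1\neq0$.
\item $\phi(P_a\partial_q\sigma)=0$, since each simplex of
  $P_a\partial_q\sigma$ ends at $H_{q-1}^a$, whose order is at most
  $p\len{H_{q-1}}<p^k$.
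\end{itemize}
What remains is
\[
(\delta\phi)(P_a\sigma)+\sum_{0<i<q}(-1)^i\phi(P_a\partial_i\sigma)
  =-\phi(\sigma).
\]
The inner faces of $\sigma$ are flags with the same largest group $H_q$, so
summing over $a$ gives the claim.
\end{proof}

\begin{exam}
When $k=2$, the complex $K$ is, up to sign, the map $A_2\ra A_{1,1}$ which
forgets $H_1$.  We have shown that it is split by averaging over the subgroups
$H_1$ of order $p$ in $H_2$.  There are either $1$ or $p+1$ of these, according
to whether $H_2$ is cyclic, and yet the average of a regular function is
regular.
\end{exam}

\section{Homology of the bar complex}

It remains to carry out the induction.

\subsection{Proof of the main theorem}
\label{subsec:main-proof}

By \eqref{prop:gamma-delta} we need only consider $\Gamma$.  Write
$\rB[k]=\rB(\Gamma)[k]$.  We prove that $H_q\rB[k]=0$ for $q<k$ by induction
on $k$, the case $k=0$ being empty.

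Let $k\geq1$, and let $\rB'\subseteq\rB[k]$ be the sum of the terms
$\Gamma[k_1]\otimes_R\cdots\otimes_R\Gamma[k_q]$ with $k_q>1$.  This is a
subcomplex, and it contains the image of the last inner face map $d_{q-1}$.
We thus have an exact sequence of complexes
\[
0\ra\rB'_\bullet\ra\rB_\bullet[k]\ra
  \rB_{\bullet-1}[k-1]\otimes_R\Gamma[1]\ra0.
\]

Under \eqref{eq:dual-bar}, the inclusion of $\rB'$ is dual to the chain map
$\rho$ which restricts a function to the flags with $\len{H_q/H_{q-1}}>p$.  By
\eqref{prop:h-regular} and \eqref{prop:homotopy},
\[
\delta(\rho h)+(\rho h)\delta=-\rho N.
\]
Since $N$ is an automorphism of $K$ \eqref{cor:unit}, the map $\rho$ is
null-homotopic as a map of complexes of finite free left $R$-modules.
Dualizing, we find that $\rB'\ra\rB[k]$ is null-homotopic.

As $\Gamma[1]$ is free on the left, the long exact sequence in homology now
gives an injection
\[
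H_q\rB[k]\ra H_{q-1}\rB[k-1]\otimes_R\Gamma[1].
\]
For $q<k$ the target is zero by induction. \qed

\medskip

The bound on the length of the Koszul resolution follows from the same count
of ranks as in \cite{Rez12a}.

\begin{cor}
For either ring, the left $R$-module $C[k]=H_k\rB[k]$ is finite free, and
\[
\sum_k\rank C[k]\cdot T^k=\prod_{i=0}^{n-1}(1+p^iT).
\]
In particular, $C[k]=0$ for $k>n$.
\end{cor}
\begin{proof}
The sequence $0\ra C[k]\ra\rB_k[k]\ra\cdots\ra\rB_0[k]\ra0$ is exact, and it
splits because each $\rB_q[k]$ is finite free.  So $C[k]$ is finite
projective, hence free.  Counting subgroups of $(\Q_p/\Z_p)^n$ gives the
standard series $r(T)=\sum r_kT^k=\prod_{i=0}^{n-1}(1-p^iT)^{-1}$.  Taking
Euler characteristics, we get
$\sum_k\rank C[k]\,(-T)^k=\sum_q(1-r(T))^q=r(T)^{-1}$.
\end{proof}

\end{document}
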